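\documentclass[a4paper]{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage[margin=1.3in]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\BPP}{\mathsf{BPP}}
\newcommand{\SZK}{\mathsf{SZK}}
\newcommand{\NP}{\mathsf{NP}}
\newcommand{\coNP}{\mathsf{coNP}}
\newcommand{\AM}{\mathsf{AM}}
\newcommand{\coAM}{\mathsf{coAM}}
\newcommand{\PSPACE}{\mathsf{PSPACE}}
\newcommand{\NEXP}{\mathsf{NEXP}}
\newcommand{\QIP}{\mathsf{QIP}}
\newcommand{\MIP}{\mathsf{MIP}}
\newcommand{\bool}{\{0,1\}}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\lp}{lp}
\DeclareMathOperator{\obl}{obl}
\DeclareMathOperator{\sat}{sat}
\DeclareMathOperator{\TV}{TV}
\DeclareMathOperator{\proj}{proj}
\DeclareMathOperator*{\E}{\mathbb{E}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
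\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{fact}[theorem]{Fact}

\begin{document}

\title{On the Threshold for Proving $\NP$ with Laconic Provers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider one-round proof systems in which each of $k$ provers sends
one symbol from a fixed alphabet, and the verifier applies a predicate
from a fixed family $\Gamma$. Let $\MIP_\Gamma[c,s]$ be the class of
languages with such a system of completeness $c$ and soundness error
$s$. For one-bit answers, unrestricted predicates and $c$ close to $1$,
Austrin, H{\aa}stad and Pass showed that this class jumps from $\SZK$ to
a superset of $\AM$ at $s=2/2^k$. We locate the point where $\AM$
appears for every $k$, every alphabet, every $\Gamma$ and every $c<1$.
There are two curves $s_0\le s_1$, the second being the integrality gap
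curve of the basic \emph{linear} programming relaxation, such that:
\begin{itemize}
\item if $s<s_0(c)$, then $\MIP_\Gamma[c,s]\subseteq\BPP$;
\item if $s_0(c)<s<s_1(c)$, then
  $\SZK\subseteq\MIP_\Gamma[c,s]\subseteq\AM\cap\coAM$;
\item if $s>s_1(c)$, then $\AM\subseteq\MIP_\Gamma[c,s]$.
\end{itemize}
The inclusions are unconditional. The threshold for $\AM$ extends to
entangled provers and to probabilistically checkable proofs of
unrestricted length. For such proofs, linear programming thus plays the
role that semidefinite programming plays in Raghavendra's theorem on
proofs of polynomial length.
\end{abstract}

\section{Introduction}

This paper is about one-round multi-prover proof systems \cite{BGKW88} in
which each of $k$ provers answers with a single symbol from an alphabet
$\Sigma$. The verifier decides by applying to the answers a predicate
from a family $\Gamma$. We write $\MIP_\Gamma[c,s]$ for the languages
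that have such a system with completeness $c$ and soundness error $s$.
All of $k$, $\Sigma$, $\Gamma$, $c$ and $s$ are constants, while the
questions may have any polynomial length.

Austrin, H{\aa}stad and Pass \cite{AHP13} treated the case where
$\Sigma=\bool$, all predicates are allowed, and $c$ is close to $1$. They
found that the class is $\BPP$ for $s$ below $1/2^k$, that it is $\SZK$
between $1/2^k$ and $2/2^k$, and that it contains $\AM$ above $2/2^k$.
They asked what happens for other completeness values and for longer
answers. Behind this lies a more basic question: \emph{which laconic
verifiers are strong enough to verify $\NP$?} For proofs of polynomial
length, Raghavendra \cite{Rag08} answered it for every family of
predicates, assuming the Unique Games Conjecture. We answer it when the
length is unrestricted, as it is in a multi-prover system.

The answer is stated in terms of finite games $G$ with predicates from
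$\Gamma$. Besides the value $\val(G)$ we use three numbers, defined in
Section~\ref{sec:prelim}. The number $\obl(G)$ is the value for provers
who ignore their questions, $\sat(G)$ is the probability that the
predicate can be satisfied at all, and $\lp(G)$ is the optimum of the
basic linear programming relaxation. Put
\[
  s_0(c)=\inf\{\obl(G):\sat(G)\ge c\},\qquad
  s_1(c)=\inf\{\val(G):\lp(G)\ge c\}.
\]
In the theorems below $0<s<c<1$. The first threshold is easy, and is
found as in \cite{GVW02,AHP13}.

\begin{theorem}\label{thm:low}
If $s<s_0(c)$ then $\MIP_\Gamma[c,s]\subseteq\BPP$. If $s>s_0(c)$ then
$\SZK\subseteq\MIP_\Gamma[c,s]$.
\end{theorem}

Our next result is that the provers remain weak all the way up to the
second curve.

\begin{theorem}\label{thm:upper}
If $s<s_1(c)$ then $\MIP_\Gamma[c,s]\subseteq\AM\cap\coAM$.
\end{theorem}

Our main result is the converse. Every integrality gap of the linear
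program, whatever its structure, can be turned into a proof system for
$\AM$ with the same predicates and essentially the same parameters.

\begin{theorem}[Main Theorem]\label{thm:main}
For every game $G$ with predicates from $\Gamma$ and every $\epsilon>0$,
\[
  \AM\subseteq\MIP_\Gamma[\lp(G)-\epsilon,\ \val(G)+\epsilon].
\]
In particular, $\AM\subseteq\MIP_\Gamma[c,s]$ whenever $s>s_1(c)$.
\end{theorem}

The polynomial hierarchy collapses if $\NP\subseteq\coAM$ \cite{BHZ87}.
So unless it collapses, for $s\ne s_1(c)$ we have
\[
  \NP\subseteq\MIP_\Gamma[c,s]\quad\Longleftrightarrow\quad s>s_1(c).
\]
Here are two cases in which the threshold is explicit. The first answers
the question of \cite{AHP13} about the location of the thresholds for
other $c<1$ and longer answers. The second is a counterpart of the theorem
of Austrin and Mossel \cite{AM09}, with uniform marginals in place of
pairwise independence.

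\begin{corollary}\label{cor:examples}
Let $q=|\Sigma|$.
\begin{enumerate}
\item If $\Gamma$ contains all predicates, then $s_0(c)=cq^{-k}$ and
  $s_1(c)=cq^{1-k}$.
\item Let $\Sigma$ be an abelian group and let $\Gamma$ consist of the
  shifts $P(\,\cdot+\beta)$, $\beta\in\Sigma^k$, of a predicate $P$. If
  $P^{-1}(1)$ supports a distribution with uniform marginals, then
  $\AM\subseteq\MIP_\Gamma[c,s]$ for all $|P^{-1}(1)|/q^k<s<c<1$.
\end{enumerate}
\end{corollary}

Finally, the threshold is not particular to classical provers.

\begin{theorem}\label{thm:models}
Theorems~\ref{thm:upper} and~\ref{thm:main} hold in each of the following
models, with $\val$ and $s_1$ defined by the games of that model:
\begin{enumerate}
\item the provers share entanglement;
\item the verifier reads $k$ distinct positions of a single proof, of
  unrestricted length.
\end{enumerate}
\end{theorem}

We do not determine the class above $s_1$ exactly. In particular, the
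question in \cite{AHP13} of whether it is $\AM$, $\PSPACE$ or something
in between at soundness $2/2^k+\epsilon$ remains open.

\subsection{Related work}

The closest work is \cite{AHP13}, which follows the study of a single
laconic prover by Goldreich and H{\aa}stad \cite{GH98} and by Goldreich,
Vadhan and Wigderson \cite{GVW02}. The protocol of \cite{AHP13} asks for
entries of the Hadamard encoding of a witness, and its soundness is an
eigenvalue bound. We use the same device. In that protocol the verifier
knows the differences of the honest answers, which is what linear
predicates require. A solution of the linear program may couple the
answers in an arbitrary way, and our main task is to realize such
couplings.

In Raghavendra's theorem \cite{Rag08} the threshold is the integrality gap
of a semidefinite program; a proof of the conjecture on which it rests was
recently announced \cite{Ope26}. We borrow from that theorem the idea of
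filling long code tables \cite{BGS98} with independent samples from the
local distributions of a gap instance. We do not use unique games.
Randomly permuted tuples of vertices of a graph are used as questions by
Raghavendra, Steurer and Tulsiani \cite{RST12}. The link between the
orbits of a symmetry group and the low-degree part of an invariant
function appears in work of Bourgain and Kalai \cite{BK97}.

The basic linear program is also the threshold for constant-time
algorithms (Yoshida \cite{Yos11}), for the Sherali--Adams hierarchy
(Ghosh and Tulsiani \cite{GT18}) and for multi-pass streaming (Fei, Minzer
and Wang \cite{FMW25}). Those lower bounds use random enlargements of a
gap instance with a planted or locally planted solution. They do not give
a protocol for $\NP$, since our verifier has to sample the constraints
without knowing the solution.

For Theorem~\ref{thm:upper}, local algorithms for linear programs go back
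to \cite{KMW06,Yos11} in the bounded-degree case. Our way of making a
prover sample preimages descends from Goldwasser and Sipser \cite{GS86},
Bogdanov and Trevisan \cite{BT06}, and Haitner, Mahmoody and Xiao
\cite{HMX10}. When there are two provers and the questions determine the
predicate, $\lp(G)$ is the no-signalling value of $G$. With long answers,
no-signalling provers can prove all of $\PSPACE$ \cite{IKM09}, so some
bound on the answer length is needed in Theorem~\ref{thm:ampair} below.

\subsection{Outline}

Section~\ref{sec:prelim} contains definitions and the results that we
quote. Theorem~\ref{thm:low} is proved in Section~\ref{sec:low},
Theorem~\ref{thm:upper} in Section~\ref{sec:upper}, and the Main Theorem
in Section~\ref{sec:am}. Section~\ref{sec:models} proves
Corollary~\ref{cor:examples} and Theorem~\ref{thm:models}, and
Section~\ref{sec:conclusion} lists open problems.

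\section{Preliminaries}\label{sec:prelim}

\subsection{Games and laconic proof systems}

Fix $k\ge2$, an alphabet $\Sigma$ of size $q\ge 2$, and a family $\Gamma$
of predicates $\Sigma^k\to\bool$, not all identically zero. We write
$\TV$ for total variation distance.

\begin{definition}
A \emph{game} $G$ consists of disjoint finite sets of questions
$V_1,\dots,V_k$ and a distribution on \emph{constraints}
$e=(v_1,\dots,v_k,P)$, where $v_j\in V_j$ and $P\in\Gamma$. We let
\begin{gather*}
  \val(G)=\max_\sigma\E_e P(\sigma(v_1),\dots,\sigma(v_k)),\\
  \obl(G)=\max_{\alpha\in\Sigma^k}\E_e P(\alpha),\qquad
  \sat(G)=\E_e\max_{\alpha\in\Sigma^k}P(\alpha),
\end{gather*}
where $\sigma$ ranges over maps from questions to $\Sigma$. An \emph{LP
solution} consists of a distribution $p_v$ on $\Sigma$ for each question
and a distribution $\mu_e$ on $\Sigma^k$ for each constraint, such that
the $j$th marginal of $\mu_e$ is $p_{v_j}$. We let $\lp(G)$ be the maximum
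of $\E_e\E_{\alpha\sim\mu_e}P(\alpha)$ over LP solutions.
\end{definition}

Clearly $\obl\le\val\le\lp\le\sat$, and hence $s_0\le s_1$.

\begin{definition}
A language $L$ is in $\MIP_\Gamma[c,s]$ if there is a polynomial-time
verifier that computes a constraint from the input $x$ and its coins, such
that the resulting game $G_x$ has $\val(G_x)\ge c$ for $x\in L$ and
$\val(G_x)\le s$ for $x\notin L$.
\end{definition}

\begin{fact}\label{fact:cont}
The functions $s_0$ and $s_1$ are continuous on $(0,1)$.
\end{fact}

Indeed, they are convex. In a weighted disjoint union of two games,
$\val$, $\lp$ and $\sat$ are the weighted averages of their values in the
two games, and $\obl$ is at most the weighted average.

\begin{fact}\label{fact:repair}
Let $\mu$ be a distribution on $\Sigma^k$ with marginals
$\mu_1,\dots,\mu_k$, and let $p_1,\dots,p_k$ be distributions on $\Sigma$.
There is a $\mu'$ with marginals $p_1,\dots,p_k$ and
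$\TV(\mu,\mu')\le\sum_j\TV(\mu_j,p_j)$.
\end{fact}

To see this, draw $\alpha\sim\mu$ and replace each $\alpha_j$ according to
an optimal coupling of $\mu_j$ and $p_j$.

\subsection{Statistical zero knowledge and Arthur--Merlin games}

\begin{theorem}[\cite{SV03}]\label{thm:sd}
For $L\in\SZK$ and $\epsilon>0$ there is a polynomial-time map from $x$ to
sampling circuits $D_0,D_1$ such that $\TV(D_0,D_1)\ge1-\epsilon$ if
$x\in L$, and $\TV(D_0,D_1)\le\epsilon$ otherwise.
\end{theorem}

\begin{theorem}[\cite{GSV99,AH91}]\label{thm:ea}
The following promise problem is in $\AM$. Given a sampling circuit $D$
and an integer $a$, accept if the Shannon entropy $\mathrm H(D)$ is at
least $a+1$ bits, and reject if it is at most $a-1$ bits.
\end{theorem}

We also use that a public-coin protocol with a constant number of rounds
can be turned into an $\AM$ protocol \cite{BM88}.

\subsection{Functions on product spaces}

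Let $U$ be a finite set and let $p$ be a distribution on $\Sigma$. Every
$F\in L^2(\Sigma^U,p^U)$ has an orthogonal decomposition
$F=\sum_iF^{=i}$, in which $F^{=i}$ is a sum of functions of $i$
coordinates and $F^{=0}=\E F$. Let $T_\rho$ be the operator that keeps each
coordinate with probability $\rho$ and otherwise resamples it from $p$.
Then $T_\rho F=\sum_i\rho^iF^{=i}$. The decomposition commutes with
permutations of $U$. See \cite[Chapter~8]{OD14}.

\begin{theorem}[Marton \cite{Mar86}]\label{thm:marton}
For every distribution $\nu$ on $\Sigma^U$ there is a coupling of $p^U$
and $\nu$ in which the expected fraction of coordinates that differ is at
most $\sqrt{\mathrm{KL}(\nu\,\|\,p^U)/(2|U|)}$, with $\mathrm{KL}$ measured
in nats.
\end{theorem}

\subsection{Inapproximability of minimum distance}

Our source of hardness is the minimum distance of a linear code. The
following was proved under randomized reductions by Dumer, Micciancio and
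Sudan \cite{DMS03}, and later derandomized.

\begin{theorem}[\cite{CW12,AK14}]\label{thm:mdp}
For every constant $\gamma>1$ the following problem is $\NP$-hard under
deterministic many-one reductions. Given a matrix $M$ over $\F_2$ of full
column rank and an integer $D\ge1$, decide whether some $a\ne0$ has $Ma$
of weight at most $D$, or every $a\neq0$ has $Ma$ of weight more than
$\gamma D$.
\end{theorem}

\section{The low end: $\BPP$ and $\SZK$}\label{sec:low}

\begin{proof}[Proof of Theorem~\ref{thm:low}]
Suppose $s<s_0(c)$, and use Fact~\ref{fact:cont} to choose $c'<c$ with
$s<s_0(c')$. If $x\in L$ then $\sat(G_x)\ge c$. If $x\notin L$ then
$\obl(G_x)\le s$, so $\sat(G_x)<c'$. The two cases can be told apart by
sampling.

Suppose $s>s_0(c)$. By Fact~\ref{fact:cont} there is a game $G$ with
$\sat(G)>c$ and $\obl(G)<s$, and we may take its probabilities to be
dyadic. Given $L\in\SZK$, compute $D_0,D_1$ by Theorem~\ref{thm:sd}. The
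verifier draws a predicate $P$ as $G$ does and picks an $\alpha$ that
maximizes it. For each bit $b$ of $\alpha_j$ it sends prover $j$ a fresh
sample of $D_b$. It then applies $P$ to the answers.

If $x\in L$, the provers recover $\alpha$ with probability
$1-O(\epsilon)$. If $x\notin L$, the questions are within $O(\epsilon)$ of
being independent of $P$, so the verifier accepts with probability at most
$\obl(G)+O(\epsilon)$. Take $\epsilon$ small.
\end{proof}

\section{The $\AM\cap\coAM$ range}\label{sec:upper}

We show that the linear program of a game with exponentially many
questions can be approximated in $\AM\cap\coAM$. The game is given by
circuits that map $r\in\Omega=\bool^R$ to questions $Q_1(r),\dots,Q_k(r)$
and a predicate $P_r$. In this section $\Gamma$ may be any finite set of
rational functions $\Sigma^k\to[0,1]$.

\begin{theorem}\label{thm:ampair}
For all constants $c'<c$, the problem of distinguishing $\lp(G)\ge c$ from
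$\lp(G)\le c'$, for $G$ given by circuits, is in $\AM\cap\coAM$.
\end{theorem}

Theorem~\ref{thm:upper} follows. Choose $c'<c$ with $s<s_1(c')$. Then
$\val(G_x)\ge c$ implies $\lp(G_x)\ge c$, and $\val(G_x)\le s$ implies
$\lp(G_x)<c'$.

Call $r'$ a \emph{$j$-neighbor} of $r$ if $Q_j(r')=Q_j(r)$. Let
$\mathcal T$ be a rooted tree whose edges have colors in $\{1,\dots,k\}$.
A \emph{tree sample} gives the root a uniform $r\in\Omega$. It then gives
each child, independently, a uniform $j$-neighbor of its parent's string,
where $j$ is the color of the edge. The string at each node is uniform in
$\Omega$. A \emph{tree statistic} is a rational function $f$ of the
predicates $P_r$ found at the nodes of $\mathcal T$, and $\E f$ is its mean
over tree samples. Theorem~\ref{thm:ampair} follows from the next two
lemmas, with the second applied to both $f$ and $-f$.

\begin{lemma}\label{lem:local}
For every $\epsilon>0$ there are a tree $\mathcal T$ and a tree statistic
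$f$ such that $|\E f-\lp(G)|\le\epsilon$ for all games $G$.
\end{lemma}

\begin{proof}
We run a constant number of steps of gradient ascent on a penalized
program. Consider functions $\mu\colon\Omega\to\R^{\Sigma^k}$ with inner
product $\E_r\langle\mu_r,\mu'_r\rangle$. Let $\mathcal K$ be the convex set
of those whose values are probability distributions. Its squared diameter
is at most $2$.

Let $A_j$ take the $j$th marginal, so that $\|A_j\|^2=q^{k-1}$. Let $\Pi_j$
average over $j$-neighbors, which is an orthogonal projection. Put
$D_j=(I-\Pi_j)A_j$. Then $\lp(G)$ is the maximum of $\langle P,\mu\rangle$
over $\mu\in\mathcal K$ with $D_j\mu=0$ for all $j$. (Strings that give the
same constraint may have different $\mu_r$, but averaging these does not
change the objective.) For an integer $K$ let
\[
  \Phi(\mu)=\langle P,\mu\rangle-K\sum_j\|D_j\mu\|^2 .
\]

Given $\mu\in\mathcal K$, apply Fact~\ref{fact:repair} to each $\mu_r$ with
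target marginals $(\Pi_jA_j\mu)_r$. The result is an LP solution, and so
$\langle P,\mu\rangle\le\lp(G)+\frac{\sqrt q}2\sum_j\|D_j\mu\|$. Since
$\frac{\sqrt q}{2}u-Ku^2\le q/(16K)$ for all $u$,
\begin{equation}\label{eq:penalty}
  \lp(G)\le\max_{\mathcal K}\Phi\le\lp(G)+\frac{kq}{16K}.
\end{equation}

The function $\Phi$ is concave and its gradient is $\Lambda$-Lipschitz,
where $\Lambda=2Kkq^{k-1}$. Start with each $\mu^0_r$ uniform, and let
\begin{equation}\label{eq:ascent}
  \mu^{i+1}_r=\proj\Bigl(\mu^i_r+\frac1\Lambda\Bigl(P_r-2K\sum_j
  A_j^{\mathsf T}\bigl(A_j\mu^i_r-(\Pi_jA_j\mu^i)_r\bigr)\Bigr)\Bigr),
\end{equation}
where $\proj$ is Euclidean projection onto the simplex. This is projected
gradient ascent on $\mathcal K$ with step $1/\Lambda$. By the standard bound
\cite[Theorem~3.1]{BT09},
\begin{equation}\label{eq:rate}
  \Phi(\mu^J)\ge\max_{\mathcal K}\Phi-\Lambda/J\qquad\text{for all }J\ge1.
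\end{equation}

We next estimate $\mu^i_r$ by a random distribution $\nu^i_r$. Let
$\nu^0_r=\mu^0_r$. Define $\nu^{i+1}_r$ by \eqref{eq:ascent}, with $\mu^i_r$
replaced by $\nu^i_r$ and with $(\Pi_jA_j\mu^i)_r$ replaced by the average
of $A_j\nu^i_{r'}$ over $B$ independent $j$-neighbors $r'$ of $r$. Each
recursive call uses fresh samples.

Let $\delta_i^2=\E\|\nu^i_r-\mu^i_r\|^2$ for uniform $r$. Each $r'$ is also
uniform, so the sample average differs from $(\Pi_jA_j\mu^i)_r$ by at most
$\|A_j\|\delta_i+B^{-1/2}$ in root mean square. Since $\proj$ is
$1$-Lipschitz, $\delta_{i+1}\le C(\delta_i+B^{-1/2})$ for a constant $C$
that depends only on $k$ and $q$. Hence $\delta_J\to0$ as $B\to\infty$,
uniformly in $G$.

Finally, $\Phi(\mu^J)$ is the mean over $r$ of
\[
  \langle P_r,\mu^J_r\rangle
  -K\sum_j\|A_j\mu^J_r-(\Pi_jA_j\mu^J)_r\|^2 .
\]
Let $f$ be this expression with the same replacements. The expression is
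Lipschitz on probability vectors, so $\E f\to\Phi(\mu^J)$ as $B\to\infty$,
again uniformly in $G$. The samples used by $f$ form a tree sample for a
fixed tree, and $f$ depends only on their predicates. By \eqref{eq:penalty}
and \eqref{eq:rate}, it suffices to choose $K$, then $J$, and then $B$
large enough.
\end{proof}

The verifier cannot draw neighbors, since that requires inverting $Q_j$.
We let the prover draw them for many samples at once. Hashing leaves the
prover too little freedom to cause a large deviation.

\begin{lemma}\label{lem:sample}
For every tree statistic $f$ and all constants $a<b$, the problem of
distinguishing $\E f\ge b$ from $\E f\le a$ is in $\AM$.
\end{lemma}

\begin{proof}
Number the nodes $0,\dots,N$ with parents before children, and let $j(i)$
be the color of the edge above node $i$. Let $w_j(r)\in[0,R]$ be the binary
logarithm of the number of $j$-neighbors of $r$, and let
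$h_j=\E_rw_j(r)=R-\mathrm H(Q_j)$. For a large integer constant $C$, put
\[
  t=(CR^2)^{3^{N+1}},\qquad
  \Delta_i=t^{1-3^{-(i+1)}}\quad(0\le i\le N).
\]
Then $t$ is polynomial in $R$, and
\begin{equation}\label{eq:delta}
  \Delta_{i+1}^2/t=\Delta_i\,t^{3^{-(i+2)}}\ge CR^2\Delta_i
  \quad(i<N),\qquad \Delta_N\le t/C .
\end{equation}

Node $i$ will receive a vector $X_i\in\Omega^t$. For $i\ge1$, let $S_i$ be
the set of vectors each of whose entries is a $j(i)$-neighbor of the
corresponding entry of the parent's vector. The protocol is as follows.
\begin{enumerate}
\item For each $j$ the prover sends an integer $0\le g_j\le tR+2$. It runs
  the protocol of Theorem~\ref{thm:ea}, with small error, on $t$ independent
  copies of $Q_j$ and the threshold $tR-g_j$. Let
  $\ell_j=\max(0,g_j-\lceil\Delta_0\rceil)$.
\item The verifier sends a uniform $X_0\in\Omega^t$.
\item For $i=1,\dots,N$, the verifier sends a uniformly random affine map
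  $\xi_i\colon\F_2^{Rt}\to\F_2^{\ell_{j(i)}}$. The prover must return some
  $X_i\in S_i$ with $\xi_i(X_i)=0$.
\item The $t$ coordinates of $(X_0,\dots,X_N)$ give $t$ values of $f$. The
  verifier accepts if their average is at least $(a+b)/2$.
\end{enumerate}
It uses public coins and a constant number of rounds. We compare it with
the \emph{ideal process}, in which each $X_i$ is uniform in $S_i$. That
process produces $t$ independent tree samples. In it, $\log_2|S_i|$ is a
sum of $t$ independent variables in $[0,R]$, each with mean $h_{j(i)}$.

\emph{Completeness.} The prover sends $g_j=\lceil th_j\rceil+1$, which
passes the first step, and returns uniformly random valid vectors $X_i$. If
$\ell=\ell_{j(i)}$ is zero, then $X_i$ is uniform in $S_i$. Otherwise,
pairwise independence and Jensen's inequality show that each element of
$S_i$ is returned with probability at least
$2^{-\ell}/(1+|S_i|2^{-\ell})$. So the answer is within $2^\ell/|S_i|$ of
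uniform in total variation, counting the event that there is no valid
answer.

In the ideal process, Hoeffding's inequality gives
$\log_2|S_i|\ge th_{j(i)}-\Delta_0/2$ except with probability
$\exp(-t^{1/3}/(2R^2))\le e^{-C/2}$. When this holds and $\ell>0$, we have
$2^\ell/|S_i|\le2^{2-\Delta_0/2}$. Thus the protocol can be coupled with the
ideal process so that they differ with arbitrarily small probability, for
large $C$. If $\E f\ge b$, the ideal process passes the last step with
probability $1-e^{-\Omega(t)}$.

\emph{Soundness.} Let $\E f\le a$. We may assume that $th_j<g_j+1$ for all
$j$, since otherwise the first step rejects with high probability. Call
node $i\ge1$ \emph{regular} if $\log_2|S_i|\le th_{j(i)}+\Delta_i$. For a
regular node,
\[
  |S_i|\,2^{-\ell_{j(i)}}\le2^{\Delta_i+\Delta_0+2}\le2^{3\Delta_i}.
\]

Fix values of $X_0,\dots,X_i$ with $X_u\in S_u$ for $1\le u\le i$. They can
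occur in the protocol only if the verifier picks this $X_0$ and each $\xi_u$
vanishes on this $X_u$. That has probability
$2^{-Rt}\prod_u2^{-\ell_{j(u)}}$, whereas their probability in the ideal
process is $2^{-Rt}\prod_u|S_u|^{-1}$. Hence, for every event $\mathcal E$
determined by $X_0,\dots,X_i$, and every prover,
\begin{equation}\label{eq:dominate}
  \Pr[\mathcal E\text{ holds, and }X_1,\dots,X_i
      \text{ are valid with regular nodes}]
  \le2^{3N\Delta_i}\Pr_{\text{ideal}}[\mathcal E].
\end{equation}

Whether node $i+1$ is regular is determined by $X_0,\dots,X_i$. By
Hoeffding's inequality and \eqref{eq:delta}, it is irregular in the ideal
process with probability at most $e^{-2C\Delta_i}$. By \eqref{eq:dominate},
the probability that the protocol reaches a first irregular node is at most
$\sum_{i<N}2^{3N\Delta_i}e^{-2C\Delta_i}$.

The ideal process passes the last step with probability $e^{-\Omega(t)}$,
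where the implied constant does not depend on $C$. So the verifier accepts
with all nodes regular with probability at most $2^{3Nt/C}e^{-\Omega(t)}$.
Both bounds are arbitrarily small for large $C$.
\end{proof}

\section{Proof systems for $\AM$}\label{sec:am}

As in \cite{AHP13}, it is enough to handle $\NP$.

\begin{lemma}\label{lem:np}
If $\NP\subseteq\MIP_\Gamma[c,s]$, then
$\AM\subseteq\MIP_\Gamma[c-\epsilon,s+\epsilon]$ for every $\epsilon>0$.
\end{lemma}

\begin{proof}
For $L\in\AM$ there is an $L'\in\NP$ such that, for a random string $\omega$
of polynomial length, the statements $x\in L$ and $(x,\omega)\in L'$ agree
with probability at least $1-\epsilon$. The verifier draws $\omega$, appends
it to every question, and runs the protocol for $(x,\omega)\in L'$. The value
of this game is the average over $\omega$ of the values of the games for
$(x,\omega)$.
\end{proof}

\subsection{Warm-up: a shared hidden string}

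We first give the honest provers a random string that they share and that
the verifier does not know.

\begin{lemma}\label{lem:noise}
Let $L\in\NP$ and $0<\eta,\lambda<1/2$. From $x$ one can compute in
polynomial time an integer $n$ and a sampler for a distribution $Z$ on
$\F_2^n$ with the following properties.
\begin{enumerate}
\item If $x\in L$, there is an $a\ne0$ with
  $\Pr_{z\sim Z}[\langle z,a\rangle=1]\le\eta$.
\item If $x\notin L$, then for every $m$ and every
  $g\colon(\F_2^n)^m\to\R$, the function
  $\mathcal Ng(y)=\E_{z\sim Z^m}g(y+z)$ satisfies
  $\|\mathcal Ng-\E g\|_2\le\lambda\|g\|_2$ under the uniform measure.
\end{enumerate}
\end{lemma}

\begin{proof}
Apply Theorem~\ref{thm:mdp} with $\gamma=\ln(1/\lambda)/\eta$, and let $n$ be
the number of columns of $M$. Let $\theta$ be a power of two with
$\eta/(2D)<\theta\le\eta/D$. Let $Z$ be the sum of a random set of rows of
$M$, each included independently with probability $\theta$. Then
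$\langle z,a\rangle$ is the sum of a random subset of the entries of $Ma$. If
$Ma$ has weight at most $D$, this sum is nonzero with probability at most
$\theta D\le\eta$.

If $x\notin L$, every $a\ne0$ has
\[
  0\le\E_z(-1)^{\langle z,a\rangle}\le(1-2\theta)^{\gamma D}
  \le e^{-\eta\gamma}=\lambda .
\]
The characters of $(\F_2^n)^m$ are an orthonormal eigenbasis of $\mathcal N$.
The eigenvalue of a nonconstant character is a product of such factors, with
at least one $a\ne0$.
\end{proof}

Suppose the verifier draws a uniform $y=(y_1,\dots,y_m)$ and sends each
prover a noisy copy of it. Honest provers can compute
\[
  u(y)=(\langle y_1,a\rangle,\dots,\langle y_m,a\rangle)\in U:=\bool^m,
\]
and will almost always agree on it. If $x\notin L$, the copies are useless
for agreeing on anything.

This suggests a protocol. For each possible $u\in U$ the verifier draws a
tuple of answers from $\mu_e$. It sends prover $j$ the table
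$\varphi_j\colon U\to\Sigma$ of $j$th answers, and expects the reply
$\varphi_j(u(y))$. Cheating provers could simply read their tables at a
fixed point. So the verifier also permutes the $m$ coordinates,
independently for each prover. Now a cheating prover can only use features
of its table that are invariant under these permutations, such as the most
frequent symbol.

Such features are still correlated between the provers. Correlations of this
kind are what lead to a semidefinite program in the analysis of
\cite{Rag08}. We show next that here they can be erased.

\subsection{Erasing the symmetric features}

The symmetric group $S_m$ acts on $U$ and on $(\F_2^n)^m$ by permuting the
$m$ coordinates. It acts on tables by $(\pi\varphi)(\pi u)=\varphi(u)$. A
function $F$ on tables is \emph{invariant} if $F(\pi\varphi)=F(\varphi)$ for
all $\pi$ and $\varphi$.

\begin{lemma}\label{lem:erase}
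Let $p$ be a distribution on $\Sigma$ and let $0<\delta<1$. For all large
enough $m$ there is a random map $\mathcal R_p$ from $\Sigma^U$ to itself
with the following properties, where $\varphi\sim p^U$ and
$\varphi'=\mathcal R_p(\varphi)$.
\begin{enumerate}
\item The expected fraction of $u\in U$ with $\varphi'(u)\ne\varphi(u)$ is at
  most $\delta$.
\item For every invariant $F\colon\Sigma^U\to\R$,
  \[
    \bigl\|\E[F(\varphi')\mid\varphi]-\E F\bigr\|_2\le\delta\|F\|_2 ,
  \]
  where the mean $\E F$ and the norms are taken under $p^U$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume that $p$ has full support. Put $\rho=1-\delta/2$ and choose
$d\ge1$ with $\rho^{d+1}\le\delta$. For each orbit $O$ of $S_m$ on $U^d$ and
each $\beta\in\Sigma^d$, count the tuples $(u_1,\dots,u_d)\in O$ with
$\varphi(u_i)=\beta_i$ for all $i$. Let $\kappa(\varphi)$ be the vector of
all these counts. We need two facts about it.

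First, $\kappa$ has little entropy. A tuple in $U^d$ is a $d\times m$ binary
matrix, and its orbit is determined by how often each column occurs. So
there are at most $(m+1)^{2^d}$ orbits, and each count is at most $2^{md}$.
Hence
\[
  \mathrm H(\kappa(\varphi))\le q^d(m+1)^{2^d}(md+1),
\]
which is polynomial in $m$, whereas $|U|=2^m$.

Second, an invariant function that is a sum of functions of at most $d$
entries of $\varphi$ is determined by $\kappa(\varphi)$. Indeed, it is a
linear combination of indicators of events
$\{\varphi(u_i)=\beta_i\text{ for all }i\le d\}$, and averaging such an
indicator over $S_m$ gives a multiple of one of the counts.

The map $\mathcal R_p$ has two steps.
\begin{enumerate}
\item[(a)] Draw $\kappa^*$ from the distribution of $\kappa$, independently
  of $\varphi$. Take the coupling of Theorem~\ref{thm:marton} between $p^U$
  and $p^U$ conditioned on $\kappa=\kappa^*$. Draw $\psi$ from this coupling,
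  given that its first component is $\varphi$.
\item[(b)] Obtain $\varphi'$ by resampling each entry of $\psi$ from $p$ with
  probability $\delta/2$.
\end{enumerate}
Given $\kappa^*$, the table $\psi$ has the conditioned distribution. So
$\psi\sim p^U$, and $\kappa(\psi)=\kappa^*$ is independent of $\varphi$.

The divergence of the conditioned distribution from $p^U$ is
$\ln(1/\Pr[\kappa=\kappa^*])$, whose mean is at most $\mathrm H(\kappa)$. By
Theorem~\ref{thm:marton} and Jensen's inequality, step (a) changes an
expected fraction of at most $\sqrt{\mathrm H(\kappa)/2^{m+1}}$ of the
entries. This is at most $\delta/2$ for large $m$, which proves the first
property.

For the second, write $T_\rho F=F_{\mathrm{lo}}+F_{\mathrm{hi}}$, where
$F_{\mathrm{lo}}=\sum_{i\le d}\rho^iF^{=i}$. Then
$\|F_{\mathrm{hi}}\|_2\le\delta\|F\|_2$. The function $F_{\mathrm{lo}}$ is
invariant, so $F_{\mathrm{lo}}(\psi)$ is determined by $\kappa^*$ and is
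independent of $\varphi$. Its mean is $\E F$. Therefore
\[
  \E[F(\varphi')\mid\varphi]-\E F
  =\E[T_\rho F(\psi)\mid\varphi]-\E F
  =\E[F_{\mathrm{hi}}(\psi)\mid\varphi].
\]
Since $\psi\sim p^U$, the right side has norm at most
$\|F_{\mathrm{hi}}\|_2$.
\end{proof}

\subsection{The general case}

\begin{theorem}\label{thm:np}
For every game $G$ and every $\epsilon>0$,
\[
  \NP\subseteq\MIP_\Gamma[\lp(G)-\epsilon,\ \val(G)+\epsilon].
\]
\end{theorem}

With Lemma~\ref{lem:np} this gives the first statement of
Theorem~\ref{thm:main}. For the second, let $s>s_1(c)$. By
Fact~\ref{fact:cont} there is a game with $\lp(G)>c$ and $\val(G)<s$, and we
apply the first statement to it.

\begin{proof}
Fix an optimal LP solution $(p_v,\mu_e)$ of $G$. We may assume $\epsilon<1$.
Let $\delta=\epsilon/(4kq^k)$, and choose $m$ so that Lemma~\ref{lem:erase}
holds for this $\delta$ and each of the finitely many $p_v$. Given $L\in\NP$
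and an input $x$, apply Lemma~\ref{lem:noise} with $\eta=\delta/m$ and
$\lambda=\delta$. The verifier acts as follows.
\begin{enumerate}
\item Draw a constraint $e=(v_1,\dots,v_k,P)$ of $G$.
\item Independently for each $u\in U$, draw
  $(\varphi_1(u),\dots,\varphi_k(u))\sim\mu_e$.
\item Independently for each $j$, let
  $\varphi'_j=\mathcal R_{p_{v_j}}(\varphi_j)$ and draw a uniform
  $\pi_j\in S_m$.
\item Draw a uniform $y\in(\F_2^n)^m$ and independent
  $z^1,\dots,z^k\sim Z^m$.
\item Send $\bigl(v_j,\ \pi_j(y+z^j),\ \pi_j\varphi'_j\bigr)$ to prover $j$,
  and apply $P$ to the answers.
\end{enumerate}
The first three steps sample a fixed distribution on a set of constant size.
The actual verifier uses a dyadic distribution within $\epsilon/2$ of it,
and so runs in polynomial time. We analyze the exact distribution and show
that the errors are at most $\epsilon/2$. Note that, given $e$, the table
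$\varphi_j$ has distribution $p_{v_j}^U$. This is where we use that the
marginals of the LP solution are consistent.

\emph{Completeness.} Let $x\in L$ and take $a$ from Lemma~\ref{lem:noise}. On
the question $(v,y',\varphi)$ a prover answers $\varphi(u(y'))$. The
permutations cancel, so prover $j$ answers $\varphi'_j(u(y+z^j))$.

Since $a\ne0$, the string $u=u(y)$ is uniform in $U$, and it is independent
of $e$ and the tables. We have $u(y+z^j)=u$ for all $j$ except with
probability $km\eta=k\delta$. By Lemma~\ref{lem:erase}, we have
$\varphi'_j(u)=\varphi_j(u)$ for all $j$ except with probability $k\delta$.
Given $e$, the tuple $(\varphi_j(u))_j$ has distribution $\mu_e$. So the
verifier accepts with probability at least $\lp(G)-2k\delta$.

\emph{Soundness.} Let $x\notin L$ and fix deterministic provers. For
$b\in\Sigma$, let $f_v^b(y,\varphi)$ be the indicator that the answer to
$(v,y,\varphi)$ is $b$. Define
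\[
  F_v^b(\varphi)=\E_{y,\pi}f_v^b(y,\pi\varphi),\qquad
  \sigma_v(b)=\E_{\varphi\sim p_v^U}F_v^b(\varphi),
\]
with $y$ and $\pi$ uniform. Each $F_v^b$ is invariant and takes values in
$[0,1]$. Each $\sigma_v$ is a distribution on $\Sigma$ that depends only on
$v$. We claim that for every $e$ and every $(b_1,\dots,b_k)$,
\begin{equation}\label{eq:indep}
  \Bigl|\Pr[\text{the answers are }b_1,\dots,b_k\mid e]
  -\prod_j\sigma_{v_j}(b_j)\Bigr|\le2k\delta .
\end{equation}
We use twice the following consequence of telescoping. If $Y_1,\dots,Y_k$ are
random variables with values in $[0,1]$, not necessarily independent, then
\begin{equation}\label{eq:telescope}
  \Bigl|\E\prod_jY_j-\prod_j\E Y_j\Bigr|\le\sum_j\|Y_j-\E Y_j\|_2 .
\end{equation}

First fix $e$ and all the $\varphi'_j$ and $\pi_j$, and put
$g_j(y)=f_{v_j}^{b_j}(\pi_jy,\pi_j\varphi'_j)$. The $z^j$ are independent, so
the probability of the answers $b_1,\dots,b_k$ is
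$\E_y\prod_j\mathcal Ng_j(y)$. By Lemma~\ref{lem:noise} and
\eqref{eq:telescope}, this is within $k\delta$ of $\prod_j\E g_j$. The
$\pi_j$ are independent, so averaging over them turns this product into
$\prod_jF_{v_j}^{b_j}(\varphi'_j)$.

Next, the $\varphi'_j$ are independent given $\varphi_1,\dots,\varphi_k$. So
the mean of the last product, given $e$, is
\[
  \E\prod_jY_j,\qquad\text{where}\quad
  Y_j=\E[F_{v_j}^{b_j}(\varphi'_j)\mid\varphi_j].
\]
By Lemma~\ref{lem:erase}, $\|Y_j-\sigma_{v_j}(b_j)\|_2\le\delta$. The proof of
that lemma shows that $\varphi'_j\sim p_{v_j}^U$, so
$\E Y_j=\sigma_{v_j}(b_j)$. A second use of \eqref{eq:telescope} proves
\eqref{eq:indep}.

Answering each question $v$ of $G$ independently according to $\sigma_v$ is a
randomized strategy, so it succeeds with probability at most $\val(G)$.
Summing \eqref{eq:indep} over the accepted tuples and averaging over $e$, the
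verifier accepts with probability at most
$\val(G)+2kq^k\delta=\val(G)+\epsilon/2$.
\end{proof}

\section{Examples and other models}\label{sec:models}

\begin{proof}[Proof of Corollary~\ref{cor:examples}]
For the first part, a uniformly random tuple shows that
$\obl\ge q^{-k}\sat$. To see that $\val\ge q^{1-k}\lp$, a ratio known from
\cite{STX98}, let each prover answer from $p_v$ with probability $1/k$ and
uniformly otherwise. By the inequality of arithmetic and geometric means, $b$
is chosen with probability at least $p_v(b)^{1/k}q^{-(k-1)/k}$. So a tuple
$\alpha$ is chosen with probability at least
\[
  q^{1-k}\prod_jp_{v_j}(\alpha_j)^{1/k}\ge q^{1-k}\mu_e(\alpha).
\]

Both bounds are attained by games with one question per prover, in which the
predicate is identically zero with probability $1-c$. For $s_0$, the
predicate otherwise accepts a single uniformly random tuple. For $s_1$,
identify $\Sigma$ with $\mathbb Z_q$. The predicate otherwise accepts the $q$
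tuples $\beta+(b,\dots,b)$, $b\in\Sigma$, for a uniformly random $\beta$.
Uniform $p_v$ then give $\lp=c$, while $\val=cq^{1-k}$.

For the second part, take one question per prover and a uniformly random
shift of $P$. Shifting the given distribution preserves its uniform marginals,
so $\lp=1$, while $\val=|P^{-1}(1)|/q^k$. Apply Theorem~\ref{thm:main}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:models}]
In both models disjoint unions show, as before, that $s_1$ is convex, and the
proof of Lemma~\ref{lem:np} applies.

\emph{Entangled provers.} The distribution of one prover's answer depends
only on that prover's question. So the entangled value is at most $\lp$, and
Theorem~\ref{thm:upper} follows from Theorem~\ref{thm:ampair} as before.

For Theorem~\ref{thm:np}, the honest provers are unchanged. In the soundness
proof let $\zeta$ be the shared state, and let $f_v^b(y,\varphi)$ be the
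measurement operator for the answer $b$. Products become expectations in
$\zeta$ of tensor products. All the averages taken in the proof are again
measurements, so $(\sigma_v)_v$ is an entangled strategy for $G$.

The $Y_j$ are now contractions acting on different tensor factors, so
\eqref{eq:telescope} holds with right side
$\sum_j(\E\|(Y_j-\E Y_j)\zeta\|^2)^{1/2}$. The $L^2$ bounds of
Lemmas~\ref{lem:noise} and~\ref{lem:erase} hold for vector-valued functions,
by applying them to each real coordinate. Applied to $g_j\zeta$ and
$F_v^b\zeta$, they give \eqref{eq:indep}.

\emph{A single proof.} A game now has one set of questions, and each
constraint contains $k$ distinct ones. The proof of Theorem~\ref{thm:np} is
unchanged. The $k$ queries are distinct because the $v_j$ are, and for the
same reason $(\sigma_v)_v$ succeeds with probability at most $\val(G)$.

For the upper bound we reduce to two provers. Draw $r$, and draw an index $j$
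from a dyadic distribution that gives each index probability at least
$1/(2k)$. The first prover receives $r$ and returns $\alpha\in\Sigma^k$. The
second receives $Q_j(r)$ and returns $b\in\Sigma$. The payoff is $P_r(\alpha)$,
minus $2k$ if $\alpha_j\ne b$.

An LP solution of the original game gives one for this game with no penalty.
Conversely, suppose an LP solution of this game gives the first prover the
marginals $\mu_r$ and the second the marginals $p_v$. It pays an expected
penalty of at least $\E_r\sum_j\TV(A_j\mu_r,p_{Q_j(r)})$, which by
Fact~\ref{fact:repair} covers the cost of making the marginals consistent. So
the two linear programs have the same optimum. Rescale the payoffs to $[0,1]$,
use $\Sigma^k$ as the alphabet of both provers, and apply
Theorem~\ref{thm:ampair}.
\end{proof}

\section{Concluding Remarks}\label{sec:conclusion}

The main question left open is the exact power of the provers just above
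$s_1$. For two provers and parity predicates, with $c$ near $1$ and $s$ near
$1/2$, an upper bound of $\PSPACE$ follows by passing to entangled provers and
then to $\QIP(2)$ \cite{Weh06,JUW09}. Liu \cite{Liu26} has recently shown that
$\QIP(2)=\PSPACE$, so a better bound must avoid that class. It would also be
interesting to know whether the class just above $s_1$ depends on $\Gamma$.

The assumption $c<1$ cannot simply be dropped from Theorem~\ref{thm:main}.
For two provers and parity predicates $s_1$ is constantly $1/2$, but
$\MIP_\Gamma[1,s]\subseteq\coNP$ for every $s<1$. Indeed, by ball growing one
can delete less than a $1-s$ fraction of the constraints so that every
component has polynomial diameter. If the value is at most $s$, some component
is unsatisfiable, and so there is an inconsistent cycle of polynomial length.
We do not know what replaces the linear program under perfect completeness.

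Finally, between the two curves we have only located the class between $\SZK$
and $\AM\cap\coAM$. In the case treated in \cite{AHP13} it is exactly $\SZK$.
Whether this holds in general would be settled if the tree statistics of
Section~\ref{sec:upper} could be estimated in statistical zero knowledge.

\end{document}
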